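\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\An}{\mathbf{A}^{\mathsf{nil}}}
\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\el}{\mathsf{ell}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Us}{\mathscr{U}}
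\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hitchin sections and the Hall algebra of Higgs sheaves]{Hitchin sections generate the cohomological Hall algebra of Higgs sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cohomological Hall algebra of Higgs sheaves on a complex curve of genus $g$, equivariant or not, is topologically generated by the homology of the stack of length one sheaves and the fundamental classes of the Hitchin sections. No localization and no action of tautological classes is needed. We also determine the indecomposables: a class is generated by classes of smaller rank if and only if it vanishes on the elliptic locus. For the nilpotent algebra, ranks zero and one generate rank $r$ up to the factor $t^{g(r-1)}$, where $t$ is the equivariant parameter.
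\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which classes are needed to generate the cohomological Hall algebra of Higgs sheaves on a smooth projective complex curve $X$ of genus $g$.

A Higgs sheaf is a coherent sheaf $F$ on $X$ with a map $\theta\colon F\to F\otimes\omega_X$, or equivalently a sheaf with proper support on $T^*X$. The characteristic polynomial of $\theta$ cuts out its \emph{spectral curve}. The \emph{elliptic locus} $\Higgs^{\el}_{r,d}$ is the open part of the moduli stack $\Higgs_{r,d}$ where this curve is integral, and the \emph{global nilpotent cone} $\bL_{r,d}$ is the closed part where $\theta$ is nilpotent. Sala and Schiffmann \cite{SS} defined Hall products on the rational Borel--Moore homology groups
\[
\A=\bigoplus_{r,d}H_*(\Higgs_{r,d}),\qquad \An=\bigoplus_{r,d}H_*(\bL_{r,d}).
\]
Homology may be taken equivariantly for the scaling of $\theta$, with parameter $t$, or not. We treat both cases together. As in \cite{DPSSV1,DHKSV}, we use the complete algebras, called unrestricted in \cite{SS}, and generation is understood topologically (see Remark~\ref{R:completion}).

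The generation theorem \cite[Theorem 5.1]{SS} says that $\An$ is generated by the zero sections $[\Coh_{r,d}]$, for all $(r,d)$, together with the action of the ring $\HH$ of tautological classes. It gives generators of $\A$ only after $t$ is inverted. Since then, Mellit, Minets, Schiffmann and Vasserot \cite{MMSV} have shown that the rank zero part $\A_0$ is generated by $\A_{(0,1)}=H_*(T^*X\times B\Gm)$. The nilpotent algebra in genus zero is covered by the work \cite{DPSSV2} on Kleinian resolutions. For arbitrary genus, the strongest result we know is due to Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV}: the nonequivariant algebra $\A$ is topologically generated by the tautological multiples of the reduced virtual classes of all the stacks $\Higgs_{r,d}$. Both there and in \cite{SS}, the generators form an infinite-dimensional space for each $(r,d)$.

We replace these spaces by a single cycle in each rank, up to twists. Fix a point $o\in X$. The sheaves $\Ocal_C\otimes\Ocal_X(-no)$, for $C$ an integral spectral curve of degree $r$, form a twisted \emph{Hitchin section}. Let $\sigma_{r,n}\in\A$ be the fundamental class of its closure. Integral spectral curves exist for all $r\geq1$ if $g\geq2$, and only for $r=1$ if $g\leq1$. We call these ranks \emph{elliptic}.

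\begin{theorem}[Corollary~\ref{C:gen}]\label{T:A}
For each elliptic rank $r$ choose a set $I_r\subset\Z$. The space $\A_{(0,1)}$ and the classes $\sigma_{r,n}$, $n\in I_r$, generate $\A$ topologically if and only if every $I_r$ is unbounded above.
\end{theorem}

This is optimal as far as ranks and degrees are concerned: every homogeneous generating set contains, in each elliptic rank, elements of arbitrarily negative degree. Indeed, a product of two classes of positive rank vanishes on the elliptic locus. Our second result says that this is the only obstruction to being decomposable. Write $P(-)$ for the pure part of Borel--Moore homology.

\begin{theorem}[Corollary~\ref{C:ell}]\label{T:B}
Let $r\geq1$, and let $\A^{<r}$ be the closed subalgebra of $\A$ generated by the classes of rank less than $r$. For every $d$, restriction gives an exact sequence
\[
0\longrightarrow \A^{<r}_{(r,d)}\longrightarrow \A_{(r,d)}\longrightarrow P(\Higgs^{\el}_{r,d})\longrightarrow0.
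\]
\end{theorem}

For quivers, Negu\c{t} \cite{Ne} proved that the localized K-theoretic Hall algebra is generated in the smallest dimension vectors. The analogue holds for curves: after inverting $t$, the generators of \cite{SS} of rank at least two are redundant. We bound the denominators as follows, a single subscript denoting the rank.

\begin{theorem}[Theorem~\ref{T:nil}, Proposition~\ref{P:sharp}]\label{T:C}
For $r\geq1$, the space $t^{g(r-1)}\An_r$ lies in the closed $\HH$-subalgebra of $\An$ generated by the zero sections of ranks zero and one. The algebra $\An$ itself is topologically generated in ranks zero and one if and only if $g=0$.
\end{theorem}

Theorems~\ref{T:A} and~\ref{T:B} follow from one statement with supports, Theorem~\ref{T:main}. As in \cite{SS} we stratify by a kernel, but we use the kernel of $s(\theta)$, where $s$ is an irreducible factor of the characteristic polynomial. The curve $\{s=0\}$ can be very singular, so the argument by tautological classes in \cite{SS} is not available. It is replaced by Proposition~\ref{P:ext}, a variant for singular curves of Collino's surjectivity theorem for symmetric products \cite{Co}. Its proof ends with a diagonal argument of the kind introduced by Ellingsrud and Str{\o}mme \cite{ES}. The second ingredient, Proposition~\ref{P:hitchin}, uses very negative line subbundles. This device is familiar for Hall algebras over finite fields, see \cite{Sch}. Here the line bundle moves along the Hitchin section, and this makes the excess intersection number nonzero.

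The Hitchin section plays the role of the Whittaker object in the Dolbeault Langlands correspondence, see \cite{To}. Theorem~\ref{T:A} can thus be viewed as a homological analogue of the existence of Whittaker models for cusp forms on $\mathsf{GL}_r$. We do not determine the relations among our generators, nor a minimal generating set of the unlocalized nilpotent algebra when $g\geq1$.

Section~\ref{S:prelim} introduces the stacks and the algebras. Section~\ref{S:surj} proves the two propositions just mentioned. The algebra $\A$ is treated in Section~\ref{S:gen}, and $\An$ in Section~\ref{S:nil}.

\section{Stacks of Higgs sheaves and their homology}\label{S:prelim}

\subsection{Spectral curves}

Let $X$ be connected, and put $\omega=\omega_X$ and $\pi\colon S=T^*X\to X$. We write $F(n)=F\otimes\Ocal_X(no)$. The \emph{class} of a Higgs sheaf is its rank and degree on $X$. We order classes lexicographically, so that a proper subsheaf has strictly smaller class. We have $\Ext^2_S(G,E)=\Hom_S(E,G)^*$ and $\chi_S(G,E)=2(1-g)\rk G\rk E$.

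The Hitchin base $\B_k$ is the affine space of polynomials $s=y^k+s_1y^{k-1}+\dots+s_k$ with $s_i\in H^0(\omega^i)$. The multiplication maps $\B_j\times\B_k\to\B_{j+k}$ are finite. The curve $C_s=\{s=0\}\subset S$ is Gorenstein, and its normal bundle is isomorphic to its dualizing sheaf. It is integral exactly when $s$ is irreducible. Such $s$ form an open set $\B_k^{\el}$, which is nonempty if and only if $k=1$ or $g\geq2$. In these cases Riemann--Roch gives
\begin{equation}\label{E:dim}
\dim\B_k=k^2(g-1)+1=1-\chi(\Ocal_{C_s}).
\end{equation}

\subsection{Some substacks}

Let $\alpha=(r,d)$. The Hitchin map $h\colon\Higgs_\alpha\to\B_r$ takes a sheaf on $S$ to its divisor in the sense of \cite{KM}. On points, $h(F)$ is the characteristic polynomial of $F$ modulo torsion. It is multiplicative in exact sequences. For $r\geq1$ we use the following stacks.
\begin{itemize}
\item $\bN^k_\alpha\subset\Higgs_\alpha$ is the closed substack where $h(F)$ has a factor of degree between $1$ and $k$. Thus $\bN^0_\alpha$ is empty, $\bN^k_\alpha=\Higgs_\alpha$ for $k\geq r$, and $\Higgs^{\el}_\alpha$ is the complement of $\bN^{r-1}_\alpha$.
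\item $\bM^k_\alpha$ is the open substack of Higgs \emph{bundles} outside $\bN_\alpha^{k-1}$. This condition passes to subobjects.
\item $\bE_\alpha=\bM^r_\alpha$ is the stack of Higgs bundles with integral spectral curve. It is a $\Gm$-gerbe over the relative compactified Jacobian, hence of finite type.
\item $\bC^k_\alpha$ is the stack of pairs $(s,F)$, where $s\in\B_k^{\el}$ and $F$ is a Higgs bundle of class $\alpha$ with $s(\theta)=0$. Equivalently, $F$ is a torsion-free sheaf on $C_s$.
\end{itemize}
The pairs $(s,F)\in\B_k\times\bM^k_\alpha$ with $s\mid h(F)$ form a closed substack, on which $s$ is automatically irreducible. It is finite over $\bM^k_\alpha$, with image $\bM^k_\alpha\cap\bN^k_\alpha$. In particular $\bC^k_\alpha\to\bM^k_\alpha$ is finite.

For $s\in\B_k^{\el}$, the sheaf $\Ocal_{C_s}(-n)$ has underlying bundle $\bigoplus_{0\leq i<k}\omega^{-i}(-n)$. Let $\lambda=\lambda(k,n)$ be its class. Since the compactified Jacobian is separated, these sheaves form a closed substack
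\[
\bS_{k,n}\simeq\B_k^{\el}\times B\Gm\subset\bE_\lambda .
\]
From now on $\sigma_{k,n}\in H_*(\Higgs_\lambda)$ denotes \emph{any} homogeneous class restricting to $[\bS_{k,n}]$ on $\bE_\lambda$, for instance the class of the closure. We put $\sigma_{k,n}=0$ if $k$ is not elliptic.

\subsection{Pure homology and virtual pullbacks}

Let $T$ be either $\Gm$, scaling the Higgs field, or the trivial group, in which case $t=0$. Substacks are $T$-stable, $H_*$ is $T$-equivariant rational Borel--Moore homology, and spans and subalgebras are taken over $\Q[t]$. A derived stack has the homology of its truncation.

All stacks of finite type below are quotient stacks, so their homology is computed by Borel approximations. The group $H_i(\Ys)$ has weights $\geq-i$. We put $P(\Ys)=\bigoplus_iW_{-i}H_i(\Ys)$. This subspace is preserved by proper pushforward, Gysin pullback and Chern classes, and has the following standard properties.
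\begin{itemize}
\item[(P1)] For $\Zs\subset\Ys$ closed, $P(\Zs)\to P(\Ys)\to P(\Ys\setminus\Zs)\to0$ is exact. Pushforward along a finite surjective map is onto.
\item[(P2)] Pullback along an affine bundle or a vector bundle stack is bijective.
\item[(P3)] Exterior products span $P(\Ys\times\Ys')$.
\end{itemize}
The first part of (P1) is the lowest weight part of the localization sequence, and the second follows by stratifying so that the reduced map is \'etale. For (P3), apply the K\"unneth formula for $T\times T$. If $T=\Gm$, note then that the quotient by the diagonal $T$ is open in a line bundle over the quotient by $T\times T$.

For $\Ys$ locally of finite type, $H_*(\Ys)$ and $P(\Ys)$ are the degreewise inverse limits over quasi-compact open substacks $\Us$, with the limit topology. These are limits of finite-dimensional spaces, so restriction of $P$ to an open substack remains surjective. A graded subspace $\bJ\subset P(\Ys)$ is dense if and only if $\bJ|_\Us=P(\Us)$ for all $\Us$.

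A quasi-smooth morphism $f\colon\Ws\to\Ys$ has a virtual pullback $f^!$. It is functorial, is defined after any base change, and commutes with proper pushforward and open restriction \cite{Kh}. We use the excess intersection formula of \emph{loc.\ cit.} in the following form.
\begin{itemize}
\item[(E)] Suppose that $\Ys$ is underived and that the restriction $f_0$ of $f$ to the truncation of $\Ws$ is lci. Then $f^!=\eu(\Ob)\cap f_0^!$, where $\Ob$ is a vector bundle with $[\Ob]=[\mathbb{T}_{f_0}]-[\mathbb{T}_f]$. In particular $f^!=f_0^!$ if the relative dimensions agree.
\end{itemize}

\subsection{The Hall algebras}

The derived stack of exact sequences $0\to E\to F\to G\to0$, with $G$ and $E$ of classes $\beta$ and $\gamma$, carries maps
\[
\Higgs_\beta\times\Higgs_\gamma\xleftarrow{\ q\ }\widetilde{\Higgs}_{\beta,\gamma}\xrightarrow{\ p\ }\Higgs_{\beta+\gamma}.
\]
The map $p$ is proper and representable. The map $q$ is the total space of $\RHom_S(G,E)[1]$, and is quasi-smooth. We use the Hall product in the form $a\star b=p_*q^!(a\boxtimes b)$, see \cite{KV,PS,DPSSV1}. The same formula makes $\bigoplus_{\rk\alpha>0}P(\bN^k_\alpha)$ a bimodule over $\bigoplus_\alpha P(\Higgs_\alpha)$.

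The product is \emph{local}: if $q(p^{-1}\Us)\subset\Vs'\times\Vs$ for open substacks $\Us,\Vs',\Vs$, then $(a\star b)|_\Us$ is defined by $a|_{\Vs'}$ and $b|_\Vs$ alone. If $\Us$ is quasi-compact, then $\Vs'$ and $\Vs$ may be chosen so too. Hence the product is continuous.

We need two results from the literature.

\begin{theorem}\label{T:known}
{\rm(a)} \cite[Theorem B]{MMSV} The algebra $\A_0$ is generated by $\A_{(0,1)}$, for either choice of $T$.

{\rm(b)} \cite[Theorem 7.22]{Da} The stack of semistable Higgs bundles of any rank and degree has pure Borel--Moore homology.
\end{theorem}

By (a), $\A_0$ is pure as well. A Harder--Narasimhan stratum of $\Higgs_\alpha$ is an iterated vector bundle stack over a product of semistable stacks, because the relevant $\Ext^2$ groups vanish by Serre duality. Open finite unions of strata exhaust $\Higgs_\alpha$. Hence $\A_\alpha=P(\Higgs_\alpha)$; the equivariant case follows from the nonequivariant one by the Leray spectral sequence. Likewise $\An_\alpha=P(\bL_\alpha)$, by \cite[\S2.4]{SS}.

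\begin{remark}\label{R:completion}
Infinite sums are already present in the product of two zero sections of rank one. Consider a general rank two nilpotent Higgs bundle whose Higgs field has $m$ zeros. For $0\leq j\leq m$, there are $\binom mj$ subsheaves of colength $j$ in $\ker\theta$ which contain $\theta(F)\otimes\omega^{-1}$. Raising $\deg\ker\theta$ by one raises $m$ by two. So infinitely many components of the nilpotent cone occur in the product.
\end{remark}

\section{Surjectivity results}\label{S:surj}

\subsection{Extensions by a sheaf on an integral curve}

Let $\Bs$ be a quotient stack of finite type. Let $\Cs\to\Bs$ be a flat family of integral projective curves with a finite map $\pi\colon\Cs\to X\times\Bs$. Let $\Pi=[\Pi^0\to\Pi^1]$ be a complex of vector bundles on $\Cs$ in degrees $0$ and $1$. We ignore $T$ here, since one can replace $\Bs$ by $[\Bs/T]$.

Let $\mathbf{TF}$ be the stack of pairs $(b,E)$, with $b\in\Bs$ and $E$ a torsion-free sheaf on $\Cs_b$. The complex $\RHom(\Pi_b,E)$ on $\mathbf{TF}$ is perfect of amplitude $[-1,1]$, so its total space is quasi-smooth over $\mathbf{TF}$. Let
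\[
q\colon\bV(\Pi)\to\mathbf{TF}
\]
be the open part of this total space consisting of those $\xi\colon\Pi_b\to E$ for which $\Hcal^0(\Pi_b)\to E$ is injective. The condition is open because, locally on the curve, it says that $\Pi^0_b\to E\oplus\Pi^1_b$ is generically injective.

\begin{proposition}\label{P:ext}
For every quasi-compact open $\Ys\subset\mathbf{TF}$, the map $q^!\colon P(\Ys)\to P(\bV(\Pi)|_\Ys)$ is surjective.
\end{proposition}

For a smooth curve, $\Pi=\Ocal$ and $E$ of rank one, $q$ is the Abel--Jacobi map from a symmetric product to the Picard stack.

\begin{proof}
We may fix the rank $\rho$ and the Euler characteristic of $E$. Ranks in this proof are taken on the curves $\Cs_b$.

\emph{Step 1: shrinking the base.} By (P1) and noetherian induction, we may replace $\Bs$ by any nonempty open substack of $\Bs_{\mathrm{red}}$. So we assume that $\Bs$ is smooth and irreducible and that $K'=\Hcal^1(\Pi)$ is flat over $\Bs$. Then $K=\Hcal^0(\Pi)$ is flat, commutes with base change, and has torsion-free fibres. Put $\rho'=\rk K'$.

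Let $\Sigma\subset\Cs$ be the locus where $\Cs\to\Bs$ is not smooth or $K\oplus K'$ is not locally free. It is closed and finite over $\Bs$. Shrinking further, we arrange that
\begin{itemize}
\item the normalization $\nu\colon\widetilde\Cs\to\Cs$ is smooth over $\Bs$;
\item the sheaf $\widetilde K=\nu^*K/\text{torsion}$ is locally free;
\item $\pi^{-1}(x)$ is disjoint from $\Sigma$, for some point $x\in X$.
\end{itemize}

\emph{Step 2: reduction to $\rk K=\rho$.} If $\rk K>\rho$, the target is zero. If $\rk K<\rho$, put $\Pi_n=\Pi\oplus\Ocal_\Cs(-n)$, which also satisfies the conditions of Step 1. For $n\gg0$, the stack $\bV(\Pi_n)|_\Ys$ is open in the vector bundle over $\bV(\Pi)|_\Ys$ with fibre $H^0(E(n))$. It consists of the sections whose image in $(E/K)(n)$ is not torsion.

Choose $n_0$ such that $E(n_0)$ is globally generated for all $E\in\Ys$. Then $E(n_0)$ has such a section. Multiplying it by $H^0(\Ocal_X(n-n_0))$ shows that the complement of $\bV(\Pi_n)$ has codimension at least $n-n_0+1-g$ in each fibre. Hence, in any fixed homological degree, the pullback $P(\bV(\Pi)|_\Ys)\to P(\bV(\Pi_n)|_\Ys)$ is injective for large $n$. The proposition for all $\Pi_n$ therefore implies it for $\Pi$. By descending induction we may assume $\rk K=\rho$.

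\emph{Step 3: twisting.} Let $\sQ_e\to\Bs$ parametrize torsion-free sheaves $E\supset K$ with $E/K$ of length $e$. It is projective: push forward to $X$ and dualize to embed it in a Quot scheme. Let $\bV_e$ be the part of $\bV(\Pi)$ where $E/K$ has length $e$. Its truncation maps to $\sQ_e$ and is of finite type.

Put $D=m\,\pi^{-1}(x)$ and $\delta=\rho\deg D$. Composition with $E\subset E(D)$ defines
\[
\iota\colon\bV_e\to\bV_{e+\delta}.
\]
Its relative tangent complex is $\RHom(\Pi,E(D)|_D)[-1]$. So $\iota$ is quasi-smooth of virtual dimension $-(\rho-\rho')\delta$.

For $m\gg0$ we have $\Ext^1(\Pi_b,E(D))=0$ on $\Ys$. Over the twist $\Ys(D)\simeq\Ys$, the stack $\bV(\Pi)$ is then open in a vector bundle stack, and $q^!$ is surjective by (P1) and (P2). The pullback for $\Ys$ is the pullback for $\Ys(D)$ followed by $\iota^!$. So it suffices to show that $\iota^!\colon P(\bV_{e+\delta})\to P(\bV_e)$ is surjective.

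\emph{Step 4: separating the points of $\Sigma$.} Let $\sQ_l^\Sigma\subset\sQ_l$ be the reduced closed locus where $E/K$ is supported on $\Sigma$. Let $\sQ_c^\circ\subset\sQ_c$ be the open locus where its support avoids $\Sigma$. Products are now taken over $\Bs$. Stratify $\sQ_e$ by the length $l$ of $E/K$ along $\Sigma$. The strata are given by the immersions
\[
\sQ^\Sigma_l\times\sQ^\circ_c\to\sQ_{l+c},\qquad (E_0,E^\circ)\mapsto E=E_0+E^\circ .
\]
Let $\bV_{l,c}$ be the preimage of this stratum in the truncation of $\bV_{l+c}$. Since $D$ avoids $\Sigma$, the underived preimage of $\bV_{l,c+\delta}$ under $\iota$ is $\bV_{l,c}$, understood to be empty if $c<0$. By (P1), it suffices to prove that each $\iota^!\colon P(\bV_{l,c+\delta})\to P(\bV_{l,c})$ is onto.

Composition with $E_0\subset E$ gives a map
\[
\phi_c\colon\bV_{l,0}\times\sQ^\circ_c\to\bV_{l,c}.
\]
Its fibre over $\xi$ consists of the null-homotopies of the composite $\Pi\to E/E_0=E^\circ/K$. Near the support of this sheaf, $K$ and $K'$ are locally free. So $\RHom(\Pi,E^\circ/K)$ has two cohomology sheaves, both vector bundles: $\Hom(K',E^\circ/K)$ in degree $-1$ and $\Hom(K,E^\circ/K)$ in degree $0$. The image of $\xi$ in the latter is zero. Hence $\phi_c$ is a torsor under the former, which has rank $\rho'c$.

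Let $\jmath\colon\sQ_c^\circ\to\sQ^\circ_{c+\delta}$ be the twist by $D$. Then $\iota\circ\phi_c=\phi_{c+\delta}\circ(1\times\jmath)$. The stack $\sQ_c^\circ$ is smooth over $\Bs$ of relative dimension $\rho c$. Therefore $\bV_{l,c}\to\bV_{l,c+\delta}$ is lci of relative dimension $-\rho\delta+\rho'\delta$, which is the virtual dimension of $\iota$. By (E),
\[
\phi_c^*\circ\iota^!=(1\times\jmath)^!\circ\phi_{c+\delta}^* .
\]
By (P2), it remains to prove that $(1\times\jmath)^!$ is surjective.

\emph{Step 5: the diagonal.} Let $\widetilde\sQ_c$ parametrize vector bundles $E\supset\widetilde K$ of colength $c$ on the fibres of $\widetilde\Cs$. It is smooth and projective over $\Bs$, of relative dimension $\rho c$, and contains $\sQ_c^\circ$ as an open substack. The map $\jmath$ extends, and by (P1) it suffices to treat the extension.

On $\widetilde\sQ_c\times\widetilde\sQ_{c+\delta}$ consider the vector bundle $W$ of rank $\rho c$ with fibre
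\[
W_{(E,E')}=\Hom\big(E'^\vee(D),\widetilde K^\vee/E^\vee\big).
\]
If $E'=\jmath(E'')$, then $E'^\vee(D)=E''^\vee\subset\widetilde K^\vee$. So the pullback of $W$ to $\widetilde\sQ_c\times\widetilde\sQ_c$ has a canonical section. Its zero scheme is the diagonal, which has codimension $\rho c$. Thus for $z\in P(\bV_{l,0}\times\widetilde\sQ_c)$, base change gives
\[
(1\times\jmath)^!\,\mathrm{pr}_{2*}\big(\eu(W)\cap\mathrm{pr}_1^*z\big)=z,
\]
where both projections are taken relative to $\bV_{l,0}$.
\end{proof}

\subsection{Extensions by the Hitchin section}

Fix an elliptic rank $k$, a class $\alpha$ of positive rank, and a quasi-compact open $\Us\subset\bM^k_\alpha$. Let $\overline\B_k\supset\B_k$ be the projective space of nonzero polynomials $s_0y^k+\dots+s_k$ up to scalars, and let $Z\subset\overline\B_k$ be a closed subscheme. We will use $Z=\overline\B_k$, and $Z=\{y\}$ when $k=1$.

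Let $\Cs_Z$ be the part of $\bC^k_\alpha$ where $s\in Z$ and $F\in\Us$. Let $\Ys_Z$ be the underived stack of pairs $(s,G)\in Z\times\Higgs_{\alpha-\lambda(k,n)}$ with $s(\theta_G)=0$. It is proper over $\Higgs_{\alpha-\lambda(k,n)}$.

\begin{proposition}\label{P:hitchin}
For all $n\gg0$, the Hall correspondence over $\Us$ induces a surjection
\[
p_*q^!\colon P(\Ys_Z\times\bS_{k,n})\longrightarrow P(\Cs_Z).
\]
\end{proposition}

\begin{proof}
Take $n$ so large that, for all $F\in\Us$,
\[
H^1(F(n))=0,\qquad N:=\dim H^0(F(n))>0,\qquad \Hom_X(F,\omega^i(-n))=0\quad(1\leq i\leq k).
\]
Let $\Ws$ be the derived base change of $p^{-1}(\Us)$ to $\Ys_Z\times\bS_{k,n}$. It parametrizes $s\in Z$, $s'\in\B_k^{\el}$ and sequences
\[
0\to L\to F\to G\to0,\qquad L\simeq\Ocal_{C_{s'}}(-n),\quad F\in\Us,\quad s(\theta_G)=0 .
\]

We first identify its truncation. The map $s(\theta_F)$ sends $F$ to $L\otimes\omega^k$, so it is zero by the choice of $n$. This holds over any underived base, by cohomology and base change. In particular $s$ vanishes on $C_{s'}$. As $s'$ is monic of degree $k$, we get $s=s_0s'$, and $s_0$ is invertible. So $s=s'$ in $\overline\B_k$, and $(s,F)\in\Cs_Z$. Conversely, for $(s,F)\in\Cs_Z$, every nonzero map $\Ocal_{C_s}(-n)\to F$ is injective. The truncation of $\Ws$ is therefore the bundle
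\[
p\colon\PP\to\Cs_Z
\]
of lines in $H^0(F(n))$.

Forgetting $s'$ gives a quasi-smooth map $f\colon\Ws\to\Ys_Z\times B\Gm$. By (P2), it suffices to show that $p_*f^!$ is onto. Write $C=C_s$. The map $f_0\colon\PP\to\Ys_Z\times B\Gm$ identifies $\PP$ with an open part of the stack of extensions of $G$ by $L$ \emph{as $\Ocal_C$-modules}, over the locus $s\in\B_k^{\el}$. Since $C$ is Gorenstein and $L$ is invertible,
\[
\RHom_C(G,L)[1]\simeq R\Gamma(G\otimes L^{-1}\otimes\omega_C)^\vee
\]
has amplitude $[-1,0]$. So this stack of extensions is a vector bundle stack. Hence $f_0$ is smooth, and $f_0^*$ is surjective on pure homology.

By (E), $f^!=\eu(\Ob)\cap f_0^*$. We compute $[\Ob]$ on a fibre $\PP^{N-1}$ of $p$. The normal bundle of $C$ is $\omega_C$, so
\[
[\RHom_S(G,L)]=[\RHom_C(G,L)]-[\RHom_C(G,L\otimes\omega_C)].
\]
We have $[\mathbb{T}_f]=[\RHom_S(G,L)[1]]+\dim\B_k$ and $[\mathbb{T}_{f_0}]=[\RHom_C(G,L)[1]]$. On the fibre, $L=\Ocal_C(-n)\boxtimes\Ocal_{\PP^{N-1}}(-1)$. Serre duality and \eqref{E:dim} now give
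\begin{align*}
[\Ob]&=[R\Gamma(G\otimes L^{-1})^\vee]-\dim\B_k\\
&=N[\Ocal_{\PP^{N-1}}(-1)]-\chi(\Ocal_C)-\dim\B_k=N[\Ocal_{\PP^{N-1}}(-1)]-1 .
\end{align*}
This is the class of the cotangent bundle of $\PP^{N-1}$. Thus $\Ob$ has rank $N-1$, and its Euler class has degree $(-1)^{N-1}N$ on every fibre.

Given $z\in P(\Cs_Z)$, choose $w$ with $f_0^*w=p^*z$. Then
\[
p_*f^!w=p_*\big(\eu(\Ob)\cap p^*z\big)=(-1)^{N-1}N\,z .\qedhere
\]
\end{proof}

The whole homology of the Hitchin section is obtained from a fundamental class by Hecke modifications.

\begin{lemma}\label{L:u}
The image of $P(\bS_{k,n})$ in $P(\bE_{\lambda(k,n)})$ is contained in the restriction of $\A_{(0,k)}\star\sigma_{k,n+1}$.
\end{lemma}

\begin{proof}
Let $\mathscr{T}\simeq[\mathfrak{gl}_k/\mathsf{GL}_k]\subset\Higgs_{(0,k)}$ be the closed substack of sheaves on the fibre $\pi^{-1}(o)$. It is smooth of dimension zero. Consider the derived stack of sequences $0\to L\to F\to G\to0$ with $G\in\mathscr{T}$, $L\in\bS_{k,n+1}$ and $F\in\bE_{\lambda(k,n)}$. Its virtual dimension is $\dim\bS_{k,n+1}$, because $\chi_S(G,L)=0$.

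In any family, $F|_o\to G$ is a surjection of vector bundles of rank $k$. Hence $G=F|_o$ and $L=F(-1)$. So $p$ identifies the truncation with $\bS_{k,n}$, which is smooth of the expected dimension. By (E), on $\bE_{\lambda(k,n)}$ we have
\[
\big(c_1(G)^i\cap[\mathscr{T}]\big)\star\sigma_{k,n+1}=c_1(F|_o)^i\cap[\bS_{k,n}].
\]
These classes span $P(\bS_{k,n})$, since scalar automorphisms act on $\det(F|_o)$ with weight $k\neq0$.
\end{proof}

\section{Generation theorem}\label{S:gen}

\subsection{Reduction to sheaves on integral curves}

\begin{proposition}\label{P:dev}
{\rm(a)} Let $\bJ\subset\bigoplus_{\rk\alpha>0}P(\bN^k_\alpha)$ be a graded subspace with $\A\star\bJ\star\A_0\subset\bJ$. Suppose that for all $1\leq j\leq k$, all $\gamma$ and all quasi-compact open $\Vs\subset\bM^j_\gamma$, the image of
\[
P(\bC^j_\gamma|_\Vs)\to P(\bN^k_\gamma\cap\Vs)
\]
is contained in $\bJ|_\Vs$. Then $\bJ$ is dense.

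{\rm(b)} Let $\bJ\subset\bigoplus_{\rk\alpha>0}\An_\alpha$ be a graded subspace with $\An\star\bJ\star\An_0\subset\bJ$. Suppose that for all $\gamma$ and all quasi-compact open $\Vs\subset\bM^1_\gamma$, the space $\bJ|_\Vs$ contains the image of $P(\Bun_\gamma\cap\Vs)$, where $\Bun_\gamma$ is the locus $\theta=0$. Then $\bJ$ is dense.
\end{proposition}

\begin{proof}
(a) Fix a quasi-compact open $\Us\subset\Higgs_\alpha$. We must show that $\bJ|_\Us=P(\bN^k_\alpha\cap\Us)$.

\emph{Step 1: if $\Us\subset\bM^j_\alpha$ with $j\leq k$, then $\bJ|_\Us$ contains the image of $P(\bN^j_\alpha\cap\Us)$.}
Let $\Xs$ be the stack of pairs $(s,F)\in\B_j\times\Us$ with $s\mid h(F)$. It is finite and surjective over $\bN^j_\alpha\cap\Us$, so it suffices to treat the image of $P(\Xs)$.

Let $\kappa(s,F)$ be the class of $\ker s(\theta_F)$. This function takes finitely many values, all of positive rank. For such a value $\gamma$, let $\mathscr{R}_\gamma$ be the stack of $(s,E\subset F)$ with $F\in\Us$ and $(s,E)\in\bC^j_\gamma$. It is proper over $\Xs$. Its image contains $\{\kappa=\gamma\}$ and is contained in $\{\kappa\geq\gamma\}$. Consequently the loci $\{\kappa\geq\gamma\}$ are closed, and the Hall correspondence gives maps
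\begin{equation}\label{E:kappa}
P(\Higgs_{\alpha-\gamma}\times\bC^j_\gamma)\xrightarrow{\,q^!\,}P(\mathscr{R}_\gamma)\xrightarrow{\,p_*\,}P(\{\kappa\geq\gamma\})\longrightarrow P(\{\kappa=\gamma\}).
\end{equation}
We claim that the composite is surjective.

Let $\mathscr{R}^\circ_\gamma\subset\mathscr{R}_\gamma$ be the open preimage of $\{\kappa=\gamma\}$. It is the locus where $E=\ker s(\theta_F)$. So it is proper and bijective over $\{\kappa=\gamma\}$, and on it $G=F/E$ is a Higgs bundle.

Let $\Bs$ be the product of $\B_j^{\el}$ with a quasi-compact open substack of Higgs bundles containing all these $G$. Let $i\colon\Cs\to S\times\Bs$ be the universal curve $C_s$, and put $\Pi=Li^*G[-1]$. The resolution
\[
0\to\pi^*(G\otimes\omega^{-1})\xrightarrow{\,y-\theta\,}\pi^*G\to G\to0
\]
represents $\Pi$ by vector bundles in degrees $0$ and $1$. For $E$ on $C_s$, adjunction gives
\[
\RHom_S(G,E)[1]=\RHom_{C_s}(\Pi,E).
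\]
If $\xi$ is the class of an extension $F$, then $\Hcal^0(\xi)$ is, up to a twist and a sign, the connecting map in the exact sequence
\[
0\to E\to\ker s(\theta_F)\to\ker s(\theta_G)\to E\otimes\omega^j .
\]
It is injective exactly when $E=\ker s(\theta_F)$. Thus $\mathscr{R}_\gamma^\circ$, with its derived structure, is a quasi-compact open substack of $\bV(\Pi)$. The claim follows from Proposition~\ref{P:ext} and (P1).

By the claim and (P1), the images of the maps $p_*q^!$ in \eqref{E:kappa} span $P(\Xs)$ as $\gamma$ varies. By (P3), their pushforwards to $\bN^k_\alpha\cap\Us$ are sums of products $a\star z$ with $a\in\A$ and $z\in P(\bC^j_\gamma|_\Vs)$. Here $\Vs\subset\bM^j_\gamma$ is a quasi-compact open substack containing all subobjects of class $\gamma$ of objects of $\Us$. By hypothesis, $z$ agrees on $\Vs$ with an element of $\bJ$. By locality, $a\star z$ lies in $\bJ|_\Us$.

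\emph{Step 2: $\Us$ consists of Higgs bundles.} Apply Step 1 to $\Us\setminus\bN_\alpha^{j-1}$. By (P1), a class coming from $\bN^j_\alpha\cap\Us$ is congruent modulo $\bJ|_\Us$ to one coming from $\bN_\alpha^{j-1}\cap\Us$. Descending from $j=k$ to $j=1$ proves the assertion.

\emph{Step 3: the general case.} We use induction on the largest length $\ell$ of a torsion subsheaf of an object of $\Us$. Let $\ell>0$, and let $\Us_\ell$ be the closed locus where it is attained. By induction and (P1), it suffices to treat classes coming from $\bN^k_\alpha\cap\Us_\ell$.

For $\gamma=(0,\ell)$, the map $p^{-1}(\Us)\to\Us_\ell$ is proper and bijective. On its source $E$ is torsion and $G$ is a bundle, so $\Ext^2_S(G,E)=\Hom_S(E,G)^*=0$. Hence $p^{-1}(\Us)$ is open in a vector bundle stack over $\Vs\times\Higgs_{(0,\ell)}$, for a quasi-compact open substack $\Vs$ of Higgs bundles. By (P1)--(P3), the space $P(\bN^k_\alpha\cap\Us_\ell)$ is spanned by products $z\star\tau$ with $z\in P(\bN^k_{\alpha-\gamma}\cap\Vs)$ and $\tau\in\A_0$. By Step 2 and locality, these lie in $\bJ|_\Us$.

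(b) Run the same proof with $j=k=1$, with $s=y$ fixed, and with $\bL$ in place of both $\Higgs$ and $\bN^k$. In Step 1 we then have $\Xs=\bL_\alpha\cap\Us$, the stack $\bC^1_\gamma$ becomes $\Bun_\gamma$, and $\Bs$ is open in $\bL_{\alpha-\gamma}$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{T:main}
Let $I_1,\dots,I_k\subset\Z$ be unbounded above. The products
\[
a\star\sigma_{j,n}\star\tau,\qquad a\in\A,\quad 1\leq j\leq k,\quad n\in I_j,\quad\tau\in\A_0,
\]
span a dense subspace of $\bigoplus_{\rk\alpha>0}P(\bN^k_\alpha)$.
\end{theorem}

\begin{proof}
Let $\bJ$ be their span. We check the hypothesis of Proposition~\ref{P:dev}(a) for $\Vs\subset\bM^j_\gamma$. It is vacuous unless $j$ is elliptic. Choose $n\gg0$ with $n+1\in I_j$, and apply Proposition~\ref{P:hitchin} with $Z=\overline\B_j$.

By (P3), and since $\Ys_Z$ is proper over the Higgs stack, every class coming from $\bC^j_\gamma|_\Vs$ is a sum of products $a\star z$ with $a\in\A$ and $z\in P(\bS_{j,n})$. A subobject of class $\lambda(j,n)$ of an object of $\Vs$ lies in $\bE_{\lambda(j,n)}$. So by locality and Lemma~\ref{L:u}, we may replace $z$ by an element of $\A_{(0,j)}\star\sigma_{j,n+1}$ without changing the product on $\Vs$. The product then lies in $\bJ$.
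\end{proof}

\subsection{Generators and indecomposables}

\begin{corollary}\label{C:gen}
{\rm(a)} If $I_r$ is unbounded above for each elliptic rank $r$, then $\A_{(0,1)}$ and the classes $\sigma_{r,n}$, $n\in I_r$, generate a dense subalgebra of $\A$.

{\rm(b)} A graded subalgebra of $\A$ is dense if and only if it contains $\A_{(0,1)}$ and maps onto $P(\bE_\alpha)$ for every $\alpha$ of positive rank.

{\rm(c)} Any set of homogeneous topological generators of $\A$ contains, in each elliptic rank $r$, elements of class $(r,d)$ with $d$ arbitrarily negative.
\end{corollary}

\begin{proof}
(a) The closed subalgebra generated contains $\A_0$ by Theorem~\ref{T:known}(a). By Theorem~\ref{T:main} with $k=r$, the space $\A_r$ is topologically spanned by products $a\star\sigma_{j,n}\star\tau$ in which $a$ has rank less than $r$. Conclude by induction on $r$.

(b) The conditions are necessary because $\Higgs_{(0,1)}$ and $\bE_\alpha$ are quasi-compact. They are sufficient by (a), since $\sigma_{r,n}$ may be any extension of $[\bS_{r,n}]$.

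(c) A monomial with two factors of positive rank vanishes on $\bE_\alpha$. Factors of rank zero have nonnegative degree. So if all generators of rank $r$ have degree greater than $d$, every monomial vanishes on $\bE_{(r,d)}$. But this stack is nonempty, so its fundamental class is a nonzero element of $P(\bE_{(r,d)})$.
\end{proof}

\begin{corollary}\label{C:ell}
Let $\alpha$ have rank $r\geq1$. The kernel of the surjection $\A_\alpha\to P(\Higgs_\alpha\setminus\bN^k_\alpha)$ is the part of class $\alpha$ of the closed two-sided ideal generated by $\A_1,\dots,\A_k$. In particular,
\[
\A_\alpha/\A^{<r}_\alpha\simeq P(\Higgs^{\el}_\alpha).
\]
\end{corollary}

\begin{proof}
A product with a factor of rank between $1$ and $k$ is supported on $\bN^k_\alpha$, so the ideal lies in the kernel. Conversely, let $a$ be in the kernel and let $\Us$ be quasi-compact open. By (P1), $a|_\Us$ comes from $P(\bN^k_\alpha\cap\Us)$. By Theorem~\ref{T:main}, it is the restriction of an element of the ideal. As $\Us$ is arbitrary, $a$ lies in the closed ideal.

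For $k=r-1$, the rank $r$ parts of this ideal and of $\A^{<r}$ are both equal to the closure of $\sum_{0<j<r}\A_{r-j}\star\A_j$.
\end{proof}

\begin{remark}
For $r\geq2$, the Hitchin map sends $\Higgs^{\el}_{r,d}$ to the complement of the origin in $\B_r$. So $t^{\dim\B_r}$ annihilates its homology, and $t^{\dim\B_r}\A_r\subset\A^{<r}$. By induction, a power of $t$ depending only on $r$ and $g$ carries $\A_r$ into the closed subalgebra generated by $\A_{(0,1)}$ and the classes $\sigma_{1,n}$.
\end{remark}

\section{The nilpotent algebra}\label{S:nil}

\begin{theorem}\label{T:nil}
For $r\geq1$ we have $t^g\An_r\subset\overline{\An_{r-1}\star\An_1}$. Consequently $t^{g(r-1)}\An_r$ lies in the closure of $(\An_1)^{\star r}$.
\end{theorem}

Together with \cite[Theorem 5.1]{SS} in ranks zero and one, this gives the first assertion of Theorem~\ref{T:C}. It also gives generation in ranks zero and one when $g=0$.

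\begin{proof}
Let $\mathbf{I}$ be the closure of $\An\star\An_1$, and let $\bJ$ consist of the classes $a$ of positive rank with $t^ga\in\mathbf{I}$. Then $\bJ$ is closed and $\An\star\bJ\star\An_0\subset\bJ$. So it suffices to check the hypothesis of Proposition~\ref{P:dev}(b). Let $z\in P(\bL_\gamma\cap\Vs)$ be a homogeneous class coming from $\Bun_\gamma\cap\Vs$, and let $\Us\supset\Vs$ be quasi-compact open in $\Higgs_\gamma$.

Let $\Zs_n$ be the closure of the point $\Ocal_X(-n)$ in $\Coh_{(1,-n)}$. The map
\[
\B_1\times\Zs_n\to\Higgs_{(1,-n)},\qquad(y-\eta,L)\mapsto(L,\eta\cdot\mathrm{id}),
\]
is proper and restricts to $\bS_{1,n}$ over the locus of bundles. Consider a sequence $0\to L\to F\to G\to0$ with $L$ of this form, $F\in\Us$ and $\theta_G=0$. Then $\theta_F$ maps $F$ to $L\otimes\omega$. Modulo torsion, $L$ is a line bundle of degree at most $-n$. So for $n\gg0$ the image of $\theta_F$ is torsion. This forces $\eta=0$, and $F$ is nilpotent.

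Hence every $c\in P(\Coh_{\gamma-(1,-n)}\times\Zs_n)$ defines a class
\[
w=p_*q^!(c\times[\B_1])\in P(\bL_\gamma\cap\Us).
\]
The origin of $\B_1\simeq\C^g$ has class $\pm t^g[\B_1]$. Therefore $\pm t^gw=p_*q^!(c)$, which lies in $\mathbf{I}|_\Us$ by (P3). By Proposition~\ref{P:hitchin} with $Z=\{y\}$, together with (P1) and (P2), we can choose $c$ so that $w|_\Vs=z$.

Thus for each $\Us$, the classes $w$ of the given degree with $w|_\Vs=z$ and $t^gw\in\mathbf{I}|_\Us$ form a nonempty finite-dimensional affine space. The inverse limit of these spaces is nonempty. Any of its elements lies in $\bJ$ and restricts to $z$.
\end{proof}

In positive genus the power of $t$ cannot be dropped.

\begin{proposition}\label{P:sharp}
If $g\geq1$, then $\An_1\star\An_1$ is not dense in $\An_2$.
\end{proposition}

\begin{proof}
Let $M$ be the fine moduli space of stable Higgs bundles of class $(2,1)$. Its nilpotent cone is compact, has the same singular homology as $M$, and has $g$ irreducible components, all of dimension $4g-3$. These correspond to the components of the fixed locus of the scaling action, see \cite{Hi,Ha}. So the singular homology group $H^{\mathrm{sing}}_{8g-6}(M)$ has dimension $g$. Forgetting equivariance and pulling back to $M$ gives a continuous surjection
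\[
\An_{(2,1)}\to H^{\mathrm{sing}}_{8g-6}(M).
\]
We show that the products $a\star b$ of rank one classes span at most $g-1$ dimensions in the target.

Choose a nonzero $\eta\in H^0(\omega)$ with simple zeros, and translate the Higgs field of the first factor by $c\eta$, for $c\in\C$. The resulting products are the specializations of one Borel--Moore class on
\[
\{(c,F)\in\C\times M\mid h(F)=y(y-c\eta)\},
\]
which is proper over $\C$. They therefore have the same image in the singular homology of $M$. So the image of $a\star b$ lies in the span of the components of the fibre $h^{-1}(y(y-\eta))$.

The spectral curve of this fibre consists of two copies of $X$ meeting in $2g-2$ nodes. Line bundles are dense in the fibre. Its components have dimension $4g-3$ and are indexed by the stable bidegrees $(d_1,d_2)$, namely those with $d_1,d_2\geq1$ and $d_1+d_2=2g-1$. There are $2g-2$ of them. The involution $\theta\mapsto\eta-\theta$ preserves the fibre and exchanges $d_1$ and $d_2$, so it fixes no component. It belongs to the connected group $\Gm\ltimes H^0(\omega)$ acting on $M$, hence acts trivially on homology. The components therefore span at most $g-1$ dimensions.
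\end{proof}

\begin{thebibliography}{DPSSV2}

\bibitem[Co]{Co} A.~Collino, \emph{The rational equivalence ring of symmetric products of curves}, Illinois J. Math. \textbf{19} (1975).

\bibitem[Da]{Da} B.~Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

\bibitem[DHKSV]{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann, E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[DPSSV1]{DPSSV1} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann, E.~Vasserot, \emph{Nilpotent cohomological Hall algebras of surfaces}, arXiv:2502.19445.

\bibitem[DPSSV2]{DPSSV2} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann, E.~Vasserot, \emph{Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians}, arXiv:2603.03386.

\bibitem[ES]{ES} G.~Ellingsrud, S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. \textbf{441} (1993).

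\bibitem[Ha]{Ha} T.~Hausel, \emph{Compactification of moduli of Higgs bundles}, J. Reine Angew. Math. \textbf{503} (1998).

\bibitem[Hi]{Hi} N.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[KV]{KV} M.~Kapranov, E.~Vasserot, \emph{The cohomological Hall algebra of a surface and factorization cohomology}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Kh]{Kh} A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[KM]{KM} F.~Knudsen, D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976).

\bibitem[MMSV]{MMSV} A.~Mellit, A.~Minets, O.~Schiffmann, E.~Vasserot, \emph{Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras}, arXiv:2311.13415.

\bibitem[Ne]{Ne} A.~Negu\c{t}, \emph{Shuffle algebras for quivers and wheel conditions}, J. Reine Angew. Math. \textbf{795} (2023).

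\bibitem[PS]{PS} M.~Porta, F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[SS]{SS} F.~Sala, O.~Schiffmann, \emph{Cohomological Hall algebra of Higgs sheaves on a curve}, Algebr. Geom. \textbf{7} (2020); arXiv:1801.03482.

\bibitem[Sch]{Sch} O.~Schiffmann, \emph{Spherical Hall algebras of curves and Harder--Narasimhan stratas}, J. Korean Math. Soc. \textbf{48} (2011).

\bibitem[To]{To} Y.~Toda, \emph{The Dolbeault geometric Langlands correspondence for type A groups beyond the elliptic locus}, arXiv:2606.28878.

\end{thebibliography}

\end{document}
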